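\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathbb A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Decisive edges and the dichotomy for edge-coloring problems]{Decisive edges and the dichotomy\\ for edge-coloring problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barsukov, Feller, Hadek and Perinti proved that every edge-coloring problem given by finitely many forbidden edge-colored cliques is in P or NP-complete.
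We give a short proof that needs neither cut-homotopies nor Ramsey categories.
The idea is to let a polymorphism use a different operation on each edge of a large complete graph. Hardness can then be read off from either of two edges, and this turns one step of the partite construction into a reduction from \textsc{1-in-3-SAT}.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite family of cliques whose edges are colored with elements of a finite set $A$. An edge-coloring of a graph is \emph{$\F$-free} if it contains no copy of a member of $\F$. The problem $\col(\F)$ asks:
\begin{center}
\emph{Does a given graph have an $\F$-free edge-coloring with colors in $A$?}
\end{center}
For monochromatic triangles in two colors this is a classical NP-complete problem~\cite{GJ}. Larger monochromatic cliques and more colors are treated in~\cite{Burr,BMP}. The general case was settled by Barsukov, Feller, Hadek and Perinti.

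\begin{theorem}[\cite{BFHP}]\label{thm:main}
Let $\F$ be any finite family of edge-colored cliques. Then $\col(\F)$ belongs to P or is NP-complete.
\end{theorem}

Their proof introduces cut-homotopies, both of polymorphisms and of colorings. It relates the two by the Ne\v set\v ril--R\"odl theorem for ordered structures and a compactness theorem of Hadek for Ramsey categories. A series of recoloring arguments then shows that cut-homotopies do not disturb the algebraic witness of hardness.

We prove Theorem~\ref{thm:main} without these steps. We rely on two standard theorems about finite-domain constraint satisfaction, the theorems of Ramsey and of Hales and Jewett, and the hardness of \textsc{1-in-3-SAT}. Everything else is proved below, including the structural Ramsey statement that we need.

\subsection{The tractable side}
The $\F$-free colorings of cliques form the relations of a structure $\A$ on the set of colors, and $\col(\F)$ reduces to the constraint satisfaction problem $\CSP(\A)$ by taking edges as variables and cliques as constraints. If $\A$ has a Siggers polymorphism, both problems are in P by the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. We show that otherwise $\col(\F)$ is NP-complete. Thus we also recover the statement from~\cite{BFHP} that $\col(\F)$ and $\CSP(\A)$ are poly-time equivalent.

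\subsection{Polymorphisms and decisive edges}
A polymorphism of $\A$ combines several $\F$-free colorings into one, using the same operation on every edge. Given a complete graph $K$, a \emph{$K$-polymorphism} may instead use its own operation on each edge of $K$. These are multi-sorted polymorphisms in the sense of Bulatov and Jeavons~\cite{BJsorted}. Our witness of hardness is a \emph{selector}, which consistently picks one of the two arguments of every binary $K$-polymorphism. An edge is \emph{decisive} if the operation on that edge alone determines the choice. Section~\ref{sec:decisive} has the precise definitions.

\begin{theorem}\label{thm:reduction}
If some complete graph has a selector with two distinct decisive edges, then $\col(\F)$ is NP-complete.
\end{theorem}

A minimality argument shows that the hypothesis holds whenever $\A$ has no Siggers polymorphism. As in~\cite{BFHP}, we start from a naked set. One half of the argument adapts the standard proof that a naked set of a product descends to a factor~\cite{BJ}. The other half changes one value of one operation, and is a one-step analogue of the recoloring that ends the proof of~\cite[Prop.~5.5]{BFHP}.

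\subsection{Gadgets from the partite construction}
We follow~\cite{BFHP} in labeling gadgets with tuples of colorings, and in reading operations off copies on which the color depends only on the label. In~\cite{BFHP}, each constraint finds its own such copy. Cut-homotopies are needed there to show that different constraints agree on the value of a shared variable.

In our reduction each \emph{variable} chooses its copy, once and arbitrarily, and a constraint gadget is attached for every possible triple of choices. Different copies therefore never have to be compared. This is the amalgamation step of the partite construction of Ne\v set\v ril and R\"odl~\cite{NR81,NR87}. It requires the three variables of a constraint to sit on disjoint, mutually non-adjacent parts of the gadget. Two decisive edges let us move them apart, in the way that signal senders are chained in graph Ramsey theory~\cite{BEL,BNR}.

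\subsection{Outlook}
To move variables apart we glue two cliques along an edge with its ends exchanged. This uses that colors are assigned to unordered pairs. It would be interesting to find a substitute for orientation problems, as a step towards the dichotomy question for GMSNP posed in~\cite{OBDA}.

\subsection{Overview}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:decisive} defines decisive edges, and Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction}. In Section~\ref{sec:two} we find two decisive edges and deduce Theorem~\ref{thm:main}. Section~\ref{sec:partite} proves the Ramsey statement used in the reduction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, colorings and attaching}
Graphs are finite and simple. An \emph{embedding} is an isomorphism onto an induced subgraph, and its image is a \emph{copy}. A \emph{coloring} of $G$ is any map $E(G)\to A$.

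A member of $\F$ with at most one vertex makes $\col(\F)$ trivial. A member with two vertices bans a color, which we delete together with all members that use it. If no color is left, the problem is again trivial. So we assume that $A\ne\emptyset$ and that every member of $\F$ has between $3$ and $m$ vertices, for some $m\ge3$. In particular, all colorings of a bipartite graph are $\F$-free.

Let $B$ be an induced subgraph of $P$. To \emph{attach $P$ to a graph $D$} along a set of embeddings $B\to D$, take a new copy of $P$ for each embedding $\phi$ in the set, and identify each vertex $v\in B$ of this copy with $\phi(v)$.

\begin{observation}\label{obs:attach}
In the resulting graph, $D$ and the attached copies of $P$ are induced subgraphs, and every clique lies in one of them.
\end{observation}

Indeed, no edge is added between vertices of $D$, and all neighbors of a vertex outside $D$ lie in its own copy of $P$.

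\subsection{CSPs, polymorphisms and clones}
The structure $\A$ has domain $A$ and, for each $3\le k\le m$, the $\binom k2$-ary relation consisting of the $\F$-free colorings of $K_k$. The problem $\CSP(\A)$ asks whether a given conjunction of constraints with these relations is satisfiable. An operation $f\colon A^n\to A$ is a \emph{polymorphism} of $\A$ if applying it edgewise to $n$ $\F$-free colorings of $K_k$, where $k\le m$, always gives an $\F$-free coloring. A \emph{Siggers operation} is a $4$-ary operation satisfying $s(x,y,z,x)=s(y,x,y,z)$ for all $x,y,z$.

\begin{theorem}[\cite{Bulatov,Zhuk}; see \cite{BKW} for this form of the condition]\label{thm:BZ}
If a finite structure has a Siggers polymorphism, then its CSP is in P.
\end{theorem}

A \emph{clone} is a set of operations that contains the projections and is closed under composition. An operation $g$ is \emph{idempotent} if $g(x,\dots,x)=x$ for all $x$.

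\begin{theorem}[{\cite[Prop.~4.14]{BJ} and \cite{Siggers,KMM}}]\label{thm:naked}
Let $\C$ be a clone of idempotent operations on a finite set $C$ that contains no Siggers operation. Then there are disjoint nonempty sets $S_1,S_2\subseteq C$ and, for each $n$-ary $g\in\C$, an index $\beta(g)\in\{1,\dots,n\}$ such that for all $c_1,\dots,c_n\in S_1\cup S_2$ the elements $g(c_1,\dots,c_n)$ and $c_{\beta(g)}$ lie in the same set $S_j$.
\end{theorem}

The pair $S_1,S_2$ is called a \emph{naked set}. The index $\beta(g)$ is unique, so $\beta$ sends the $i$th projection to $i$ and satisfies
\begin{equation}\label{eq:beta}
\beta\bigl(g(h_1,\dots,h_n)\bigr)=\beta(h_{\beta(g)}).
\end{equation}

An instance of positive \textsc{1-in-3-SAT} is a set of \emph{clauses} $(x_1,x_2,x_3)$, each consisting of three distinct variables. A \emph{solution} makes exactly one variable in every clause true. Deciding whether a solution exists is NP-complete~\cite[Problem LO4]{GJ}.

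\subsection{Ramsey and Hales--Jewett}
Ramsey's theorem~\cite{Ramsey} says that for every finite set $Z$ there is an $N$ such that every map $E(K_N)\to Z$ is constant on the edges of some copy of $K_m$.

Let $\Sigma$ be a finite nonempty set. A \emph{line} in $\Sigma^d$ is given by a nonempty set $I\subseteq\{1,\dots,d\}$ and letters $\sigma_j\in\Sigma$ for $j\notin I$. It consists of the words that are constant on $I$ and have $\sigma_j$ in each position $j\notin I$. The Hales--Jewett theorem~\cite{HJ} says that there is a $d$ such that every map $\Sigma^d\to A$ is constant on some line.

\section{Decisive edges}\label{sec:decisive}

Let $K$ be a complete graph. It need not have an $\F$-free coloring.

\begin{definition}\label{def:pol}
An $n$-ary \emph{$K$-polymorphism} is a family $f=(f_e)_{e\in E(K)}$ of operations $f_e\colon A^n\to A$ such that for every clique $Q\subseteq K$ and all $\F$-free colorings $\chi_1,\dots,\chi_n$ of $Q$, the coloring
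\[
e\mapsto f_e\bigl(\chi_1(e),\dots,\chi_n(e)\bigr)
\]
of $Q$ is $\F$-free.
\end{definition}

We compose such families edge by edge. Compositions of $K$-polymorphisms are again $K$-polymorphisms. Put
\[
\mu_1(a,b)=(a,b,b),\qquad \mu_2(a,b)=(b,a,b),\qquad \mu_3(a,b)=(b,b,a).
\]
Every ternary $K$-polymorphism $f$ gives three binary ones, $f\circ\mu_i=(f_e\circ\mu_i)_{e\in E(K)}$.

\begin{definition}
A \emph{selector} for $K$ is a map $\alpha$ from the binary $K$-polymorphisms to $\{1,2\}$ such that for every ternary $K$-polymorphism $f$ there is exactly one $i\in\{1,2,3\}$ with $\alpha(f\circ\mu_i)=1$. An edge $e$ of $K$ is \emph{decisive} for $\alpha$ if $g_e=h_e$ implies $\alpha(g)=\alpha(h)$ for all binary $K$-polymorphisms $g,h$.
\end{definition}

\section{The reduction}\label{sec:reduction}

Let $H$ be a graph. An \emph{$(H,n)$-graph} is a graph $G$ with a homomorphism $\pi\colon G\to H$ and a \emph{labeling} $\lambda=(\lambda_1,\dots,\lambda_n)\colon E(G)\to A^n$ whose coordinates are $\F$-free colorings. Embeddings and copies of $(H,n)$-graphs must preserve $\pi$ and $\lambda$. The \emph{type} of an edge $uv$ is the pair $(\pi(u)\pi(v),\lambda(uv))\in E(H)\times A^n$. A coloring is \emph{canonical} on a subgraph if any two of its edges with the same type have the same color. We prove the following in Section~\ref{sec:partite}.

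\begin{proposition}\label{prop:partite}
For every $(H,n)$-graph $G$ there is an $(H,n)$-graph $G^*$, in which the same types occur, such that every coloring of $G^*$ is canonical on some copy of $G$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (a) at (0,0);
\coordinate (b) at (1.2,1.5);
\coordinate (c) at (2.4,0);
\coordinate (d) at (3.6,1.5);
\coordinate (e) at (4.8,0);
\draw (b)--(a)--(c)--(e);
\draw (b)--(d);
\draw[line width=1.5pt] (b)--node[fill=white,inner sep=2pt]{$p$}(c);
\draw[line width=1.5pt] (c)--node[fill=white,inner sep=2pt]{$q$}(d);
\draw[line width=1.5pt] (d)--node[fill=white,inner sep=2pt]{$p_i$}(e);
\foreach \v in {a,b,c,d,e} \fill (\v) circle (2pt);
\node at (1.15,0.45) {$K^0$};
\node at (2.4,1.1) {$K^i$};
\node at (3.6,0.45) {$L^i$};
\end{tikzpicture}
\caption{The clique $K^0$ and one arm of $H$, drawn for $K=K_3$.}\label{fig:arm}
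\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Membership in NP is clear. Let $\alpha$ be a selector for $K$ with distinct decisive edges $p$ and $q$. We reduce from positive \textsc{1-in-3-SAT}. Throughout, $i$ ranges over $\{1,2,3\}$.

\smallskip\noindent\emph{The graph $H$.}
Take seven copies of $K$, called $K^0$, $K^i$ and $L^i$. Glue each $K^i$ to $K^0$ along $p$. Glue each $L^i$ to $K^i$ along $q$, \emph{with the two ends of $q$ exchanged}. Call the result $H$, call $K^i\cup L^i$ its $i$th \emph{arm}, and let $p_i$ be the edge $p$ of $L^i$; see Figure~\ref{fig:arm}.

The edge $p_i$ has no vertex in $K^0$. If $p$ and $q$ are disjoint, then so are $L^i$ and $K^0$. If $p=uv$ and $q=vw$, then their only common vertex is the vertex $v$ of $K^i$. This is the vertex $w$ of $L^i$, which is not on $p_i$. Different arms meet only in $K^0$, so $p_1,p_2,p_3$ are pairwise disjoint and no edge of $H$ joins two of them.

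\smallskip\noindent\emph{The gadgets.}
Call a triple $\lambda$ of $\F$-free colorings of a clique $Q\subseteq H$ \emph{admissible} if $\lambda(p_i)\in\mu_i(A^2)$ whenever $Q$ contains $p_i$. Let $P_0$ be the disjoint union of the labeled cliques $(Q,\lambda)$ over all cliques $Q\subseteq H$ and all admissible $\lambda$. The inclusions $Q\subseteq H$ make it an $(H,3)$-graph. The clause gadget is $P=P_0^*$. Since single edges are cliques, the labels occurring over $p_i$ in $P_0$, and hence in $P$, are exactly those in $\mu_i(A^2)$. Over every other edge of $H$ all of $A^3$ occurs.

Let $B_i$ be the subgraph of $P$ induced by the vertices that $\pi$ maps into $p_i$. By the construction of $H$, these three subgraphs together induce their disjoint union $B$. We regard each $B_i$, and thus $B$, as a $(K_2,2)$-graph, by identifying $p_i$ with $K_2$ and reading the label $\mu_i(a,b)$ as $(a,b)$. The variable gadget is the $(K_2,2)$-graph $D=B^*$.

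Given an instance $X$, start with the disjoint union of copies $D_x$ of $D$, one for each variable $x$. For every clause $(x_1,x_2,x_3)$ and \emph{every} triple of embeddings $B_i\to D_{x_i}$ of $(K_2,2)$-graphs, attach a copy of $P$ along their union. This union is an embedding of $B$ because the $x_i$ are distinct. Let $G_X$ be the resulting graph, with labels forgotten. As $P$ and $D$ are fixed, $G_X$ is computable in polynomial time.

\smallskip\noindent\emph{Completeness.}
Take a solution of $X$. Give an edge of $D_x$ with label $(a,b)$ the color $a$ if $x$ is true and the color $b$ otherwise. If $x_j$ is the true variable of a clause $(x_1,x_2,x_3)$, color all copies of $P$ attached for this clause by $\lambda_j$. The two rules agree on $B_i$, since the $j$th entry of $\mu_i(a,b)$ is $a$ for $i=j$ and $b$ otherwise. By Observation~\ref{obs:attach}, the coloring is $\F$-free.

\smallskip\noindent\emph{Soundness.}
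Let $\eta$ be an $\F$-free coloring of $G_X$. For each variable $x$ fix an embedding $\psi_x\colon B\to D_x$ on whose image $\eta$ is canonical. Let $t_x(a,b)$ be the color of the edges with label $(a,b)$ in this image, so that $t_x\colon A^2\to A$. Declare $x$ true if $t_x=g_p$ for some binary $K$-polymorphism $g$ with $\alpha(g)=1$.

Consider a clause $(x_1,x_2,x_3)$ and the copy of $P$ attached along the three restrictions $\psi_{x_i}|_{B_i}$. It contains a copy of $P_0$ on which $\eta$ is canonical. Let $f_e(\bar a)$ be the color of the edges of type $(e,\bar a)$ in this copy of $P_0$. Its edges over $p_i$ lie in $\psi_{x_i}(B_i)$, so
\[
f_{p_i}\circ\mu_i=t_{x_i}.
\]
For every clique $Q\subseteq H$ and every admissible $\lambda$, the coloring $e\mapsto f_e(\lambda(e))$ of $Q$ is $\F$-free, because it is the coloring that $\eta$ gives to the component $(Q,\lambda)$ of $P_0$.

On a clique in $K^0$, every triple of $\F$-free colorings is admissible. Hence the operations $f_e$ on $K^0$ form a ternary $K$-polymorphism $f^0$. On a clique in the $i$th arm, $\mu_i\circ(\chi_1,\chi_2)$ is admissible for all $\F$-free $\chi_1,\chi_2$. Hence the operations $f_e\circ\mu_i$ form a binary $K$-polymorphism $g^i$ on $K^i$ and a binary $K$-polymorphism $h^i$ on $L^i$. By the way these cliques were glued,
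\[
(f^0\circ\mu_i)_p=g^i_p,\qquad g^i_q=h^i_q,\qquad h^i_p=t_{x_i}.
\]
Since $p$ and $q$ are decisive, $\alpha(f^0\circ\mu_i)=\alpha(g^i)=\alpha(h^i)$, and $x_i$ is true if and only if this common value is $1$. As $\alpha$ is a selector, this happens for exactly one $i$. So we have found a solution of $X$.
\end{proof}

\section{Decisive edges come in pairs!}\label{sec:two}

\begin{theorem}\label{thm:two}
If $\A$ has no Siggers polymorphism, then some complete graph has a selector with two distinct decisive edges.
\end{theorem}

\begin{proof}
Let $K=K_N$ be given by Ramsey's theorem for the set $Z$ of all $4$-ary operations on $A$. Then \emph{no $K$-polymorphism consists of Siggers operations}. Indeed, such a family would be constant on a copy of $K_m$, and its value there would be a Siggers polymorphism of $\A$.

\smallskip\noindent\emph{The selector.}
We make the usual passage to a core. Choose a unary $K$-polymorphism $r$ minimizing $\sum_e|r_e(A)|$, and put $C_e=r_e(A)$. Let $\C$ consist of all families $g$ of idempotent operations $g_e\colon C_e^n\to C_e$ that satisfy the condition of Definition~\ref{def:pol} for colorings with $\chi_j(e)\in C_e$ for all $j$ and $e$. Acting coordinatewise, $\C$ is a clone of idempotent operations on $C=\prod_eC_e$. It has no Siggers operation $g$, as otherwise the Siggers operations $g_e(r_e(x_1),\dots,r_e(x_4))$ would form a $K$-polymorphism. Take $S_1,S_2\subseteq C$ and $\beta$ from Theorem~\ref{thm:naked}.

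For an $n$-ary $K$-polymorphism $f$, put $u_e(x)=r_e(f_e(x,\dots,x))$. The unary $K$-polymorphism $u\circ r$ has images $u_e(C_e)\subseteq C_e$, so by the choice of $r$ each $u_e$ permutes $C_e$. Thus $u_e^{|A|!}$ is the identity on $C_e$, and
\[
\bar f_e=\bigl(u_e^{|A|!-1}\circ r_e\circ f_e\bigr)\big|_{C_e^n}
\]
defines a member $\bar f$ of $\C$. For each edge $e$, the operation $\bar f_e$ depends only on $f_e$.

Set $\alpha(g)=\beta(\bar g)$ for binary $K$-polymorphisms $g$. If $f$ is ternary, then $f$ and $f\circ\mu_i$ give the same $u$, so $\overline{f\circ\mu_i}=\bar f\circ\mu_i$. By~\eqref{eq:beta}, we have $\alpha(f\circ\mu_i)=1$ exactly when $i=\beta(\bar f)$. Hence $\alpha$ is a selector.

Call a pair $(g,h)$ of binary members of $\C$ \emph{split} if $\beta(g)=1$ and $\beta(h)=2$. The two projections form a split pair. Choose a split pair for which
\[
\Delta=\{e\in E(K): g_e\ne h_e\}
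\]
is as small as possible. Two claims about $\Delta$ finish the proof.

\smallskip\noindent\emph{Every edge in $\Delta$ is decisive.}
Suppose that $e\in\Delta$ is not. Then two binary $K$-polymorphisms agree at $e$ and have different values of $\alpha$. Their images under $f\mapsto\bar f$ form a split pair $(g',h')$ with $g'_e=h'_e$. By~\eqref{eq:beta}, the pair
\[
\bigl(g'(g,h),\ h'(g,h)\bigr)
\]
is split as well. Its members agree at $e$. They also agree at every edge outside $\Delta$, because $g$ and $h$ agree there and $g',h'$ are idempotent. This contradicts the minimality of $\Delta$.

\smallskip\noindent\emph{There are at least two edges in $\Delta$.}
Suppose that $\Delta\subseteq\{e\}$. Pick $a\in S_1$ and $b\in S_2$. Obtain $w$ from $g$ by replacing the single value $g_e(a_e,b_e)$ with $h_e(a_e,b_e)$. Then $w$ is idempotent, and on any two colorings of a clique it returns the same coloring as $g$ or the same coloring as $h$. So $w\in\C$. We have $w(a,b)=h(a,b)\in S_2$, which forces $\beta(w)=2$. On the other hand $w(b,a)=g(b,a)$, since either $(b_e,a_e)\ne(a_e,b_e)$, or $a_e=b_e$ and $w=g$ by idempotence. As $g(b,a)\in S_2$, this forces $\beta(w)=1$, a contradiction.
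\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\col(\F)$ reduces to $\CSP(\A)$. If $\A$ has a Siggers polymorphism, both problems are in P by Theorem~\ref{thm:BZ}. Otherwise both are NP-complete by Theorems~\ref{thm:two} and~\ref{thm:reduction}.
\end{proof}

\section{The partite toolbox}\label{sec:partite}

It remains to prove Proposition~\ref{prop:partite}. The argument is the partite construction of Ne\v set\v ril and R\"odl~\cite{NR81,NR87}, written out for labeled graphs.

\begin{proof}[Proof of Proposition~\ref{prop:partite}]
Fix a type $(e,t)$ that occurs in $G$. We construct an $(H,n)$-graph $G'$ with the same types such that every coloring of $G'$ is constant on the edges of type $(e,t)$ in some copy of $G$. This suffices: apply the construction successively, once for each type, and let $G^*$ be the last graph. Given a coloring of $G^*$, pass to nested copies in the reverse order. Each step makes one more type monochromatic, and we end with a copy of $G$ on which the coloring is canonical.

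Let $U$ and $V$ be the preimages under $\pi$ of the two ends of $e$. They induce a bipartite graph $B$. Describe it by the map $\ell\colon U\times V\to A^n\cup\{\bot\}$ that sends edges to their labels and non-edges to $\bot$. Put $\Sigma=\ell^{-1}(t)$ and take $d$ from the Hales--Jewett theorem. Let $B'$ be the bipartite graph with sides $U^d$ and $V^d$, lying over the same ends of $e$, that is described by
\[
\ell'(\bar u,\bar v)=
\begin{cases}
t&\text{if }\ell(u_j,v_j)=t\text{ for all }j,\\
\ell(u_j,v_j)&\text{if $j$ is the least index with }\ell(u_j,v_j)\ne t.
\end{cases}
\]
Being bipartite, $B'$ is an $(H,n)$-graph. It has no new types, and its edges with label $t$ correspond to the words in $\Sigma^d$. Obtain $G'$ by attaching $G$ to $B'$ along all embeddings $B\to B'$ of $(H,n)$-graphs. By Observation~\ref{obs:attach}, $G'$ is an $(H,n)$-graph.

Any coloring of $G'$ is constant on a line in $\Sigma^d$, given by a set $I$ and letters $(u_j,v_j)\in\Sigma$ for $j\notin I$. For $u\in U$ let $\phi(u)\in U^d$ have $u$ in the positions in $I$ and $u_j$ in each other position $j$. Define $\phi(v)\in V^d$ for $v\in V$ in the same way. Applying $\ell$ coordinatewise to $(\phi(u),\phi(v))$ gives $\ell(u,v)$ on $I$ and $t$ elsewhere, so $\ell'(\phi(u),\phi(v))=\ell(u,v)$. Thus $\phi$ is an embedding $B\to B'$, and it maps $\Sigma$ onto the line. The copy of $G$ attached along $\phi$ is as required. In particular, $G'$ has the same types as $G$.
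\end{proof}

\end{document}
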